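\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sumd}{\sideset{}{^{\ne}}\sum}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Strong invariance principles for heavy-tailed products of long-range dependent linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An almost sure invariance principle is established for partial sums of products, and more generally polynomials, of two-sided linear processes with long memory and heavy tails. Up to an error that is smaller by a power of $n$, the sum equals a generalized Hermite process plus an \emph{independent} shot noise with explicit i.i.d.\ profiles. Neither regular variation nor any dependence structure is imposed on the innovation vector. Hermite, stable and mixed limit theorems follow, and Brownian approximations are proved for light tails with weak or critical memory. Apart from one boundary case and exact cancellations, this solves a problem posed by Kouritzin and Paul. The functional law of the iterated logarithm of Mori and Oodaira is also extended to non-Gaussian innovations, under a necessary and sufficient tail condition.
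\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Long-range dependence (LRD) and heavy tails (HT) often occur together in financial, network and hydrological data, and linear processes are a standard model for the combination. Sample moments, autocovariances and cross-covariances of such data are partial sums of products of linear processes. Marcinkiewicz strong laws for these sums were proved by Kouritzin and Sadeghi \cite{KS} for two factors and by Kouritzin and Paul \cite{KP} for any number. Their rates \emph{decouple}: LRD and HT each impose a constraint, and no third constraint comes from their interaction. To decide whether these are the true rates, Kouritzin and Paul asked for central and non-central limit theorems for arbitrary products of two-sided linear processes under both LRD and HT.

With light tails, convergence in distribution to Hermite processes or Brownian motion is classical \cite{Surg82,Gir,AT87,HH,BT}. With heavy tails, the closest result is that of Vai\v ciulis \cite{Vai}. He treated Appell polynomials of a single one-sided process with regularly varying innovations, and found a Hermite process, a stable motion, or an independent sum of the two. Related results cover sample autocovariances \cite{HK} and infinite variance functions of Gaussian sequences \cite{SH}. Stable limits for bounded or integrable functions of a linear process are studied in \cite{Surg04,LXX,XXY}. All these theorems concern convergence in distribution.

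Less is known about almost sure behavior. Strong approximations exist for the linear process itself \cite{WLG} and for cross-covariances with a Brownian limit \cite{Kou}. The general theorem of Berkes, Liu and Wu \cite{BLW} requires summable dependence coefficients, which excludes long memory. For nonlinear functions in the non-central regime, laws of the iterated logarithm (LIL) and strong approximations were developed for Gaussian sequences \cite{Taq,MO86,MO87,CCK,Mol}. We know of no exact LIL with a Hermite limit of order two or more for general innovations, and of no strong approximation in which LRD and HT both contribute.

We show here that decoupling holds for the sample paths themselves. The partial sums split, almost surely, into a long-memory part and a heavy-tailed part that are exactly independent. The limit theorems requested in \cite{KP} and the exact almost sure growth of the sums are then read off from the two parts.

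\subsection{Notation and Definitions}
The following conventions apply everywhere below.

\noindent$\bullet$ $[s]=\{1,\dots,s\}$, $\br u=1+|u|$ and $\|X\|_p=(E|X|^p)^{1/p}$.

\noindent$\bullet$ For $A\subseteq[s]$, $\ \xi^A=\prod_{r\in A}\xi^{(r)}$, $\ c^A=\prod_{r\in A}c^{(r)}$ and $\partial_A=\prod_{r\in A}\partial_r$.

\noindent$\bullet$ $\sum^{\ne}$ is a sum over pairwise distinct indices. Time indices of innovations are called \emph{sites}.

\noindent$\bullet$ $f\ll g$ means $|f|\le Cg$, where $C$ depends only on the model and on fixed exponents. The constant $\epsilon>0$ may decrease from line to line.

\noindent$\bullet$ $N$ runs through the powers of two. Dyadic intervals have the form $(k2^i,(k+1)2^i]$.

\noindent$\bullet$ For a sequence $z=(z_j)_{j\in\Z}$, $\ |z|_1=\sum_j|z_j|$ and $z^*=\sup_{i\le j}|z_i+\dots+z_j|$.

\begin{definition}[Generalized Hermite process]\label{herm}
For $r\in[s]$ fix $\sigma_r\in(\frac12,1)$, and let $\phi_r(u)=a_r^{\pm}|u|^{-\sigma_r}$ for $\pm u>0$. Let $W$ be an $\R^s$-valued Wiener process indexed by $\R$. For a nonempty list $B$ of elements of $[s]$, put $H_B=1-\sum_{r\in B}(\sigma_r-\frac12)$. If $H_B>\frac12$, define
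\[
h_{B,t}(u)=\int_0^t\prod_{r\in B}\phi_r(v-u_r)\,dv,\qquad Z_B(t)=\int_{\R^{B}}h_{B,t}(u)\prod_{r\in B}dW^{(r)}(u_r).
\]
The second integral is a multiple Wiener--It\^o integral, and repeated entries of $B$ receive separate variables.
\end{definition}

The process $Z_B$ is continuous and $H_B$-self-similar, with stationary increments. With one filter and $|B|=\nu$, it is a Hermite process $Z_\nu$ of order $\nu$.

\section{Motivation and Results}
We first describe the model and state our results for a single process, where they take their simplest form.

\medskip\noindent{\bf General polynomial case}:
Let $\xi_l=(\xi_l^{(1)},\dots,\xi_l^{(s)})$, $l\in\Z$, be i.i.d.\ centered vectors with covariance matrix $\Sigma$, and let
\[
x_k^{(r)}=\sum_{l\in\Z}c^{(r)}_{k-l}\xi_l^{(r)},\qquad d_k=P(x_k)=\sum_{D\subseteq[s]}w_D\prod_{r\in D}x_k^{(r)},\qquad S_n=\sum_{k=1}^n(d_k-Ed_k).
\]
We assume that $s\ge2$ and that $P$ involves every variable. The product of \cite{KP} is $P(x)=x^{(1)}\cdots x^{(s)}$. Coordinates may be repeated and filters may be shifted, so every polynomial in finitely many lagged values has this form.

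\medskip\noindent{\bf Single process case}:
Here $x_k=\sum_lc_{k-l}\xi_l$ is scalar and $d_k=Q(x_k)$, with $Q$ monic of degree $s\ge2$. The conditions are:
\begin{itemize}
\item[] (reg)\quad $E\xi_0=0$ and $E\xi_0^2=1$;
\item[] (tail)\quad $\alpha:=\sup\{p:E|\xi_0|^{sp}<\infty\}>1$;
\item[] (decay)\quad $c_l=\phi(l)+O(|l|^{-\sigma-\kappa})$ for some $\kappa>0$, with $\phi\ne0$ as in Definition \ref{herm}.
\end{itemize}
Let $\nu\ge1$ be the least integer with $\mu:=EQ^{(\nu)}(x_0)/\nu!\ne0$, and let $H=1-\nu(\sigma-\frac12)$.

\begin{proposition}\label{single}
Assume (reg), (tail), (decay) and $H>\frac12$.

(a) On a suitable probability space there are a Hermite process $Z_\nu$ and, independent of it, i.i.d.\ copies $\zeta_l$ of $\xi_0^s-E\xi_0^s$, such that
\[
S_n=\mu Z_\nu(n)+\sum_{k=1}^n\sum_{l\in\Z}c_{k-l}^s\zeta_l+O\big(n^{(H\vee\frac1\alpha)-\epsilon}\big)\quad\mbox{a.s.}
\]

(b) If $E\big[|\xi_0|^{s/H}(\log\log(3+|\xi_0|))^{-\nu/(2H)}\big]<\infty$, then almost surely
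\[
\limsup_{n\to\infty}\frac{|S_n|}{n^H(2\log\log n)^{\nu/2}}=|\mu|\sup_{\|f\|_{L^2(\R)}\le1}\Big|\int_0^1(\phi*f)(v)^\nu\,dv\Big|\in(0,\infty).
\]
Otherwise the $\limsup$ is almost surely infinite.
\end{proposition}

This is a special case of the results below; see Subsection \ref{propproofs}.

\subsection{Main Results}
Call $A\subseteq[s]$ \emph{admissible} if $A\subseteq D$ for some $D$ with $w_D\ne0$, and let $\Xi_l$ be the maximum of $|\xi_l^A|$ over admissible $A$. The general conditions are:
\begin{itemize}
\item[] (Reg)\quad $E|\xi_0|^q<\infty$ for some $q>2$;
\item[] (Tail)\quad $\alpha:=\sup\{p:E\Xi_0^p<\infty\}>1$;
\item[] (Decay)\quad $c_l^{(r)}=\phi_r(l)+O(|l|^{-\sigma_r-\kappa})$ for all $r\in[s]$ and some $\kappa>0$.
\end{itemize}
We write $\sigma=\min_r\sigma_r$ and $\theta=\sigma-\frac12$.

\begin{remark}
(Tail) is weaker than the hypotheses of \cite{KP}, which force products of fewer innovations to have lighter tails. (Reg) follows from those hypotheses when $s\ge3$. (Decay) is stronger than the upper bound assumed there, since the limit depends on the asymptotic shape of the filters.
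\end{remark}

The long-memory part is defined as follows. For nonempty $B\subseteq[s]$, let
\[
\mu_B=E\,\partial_BP(x_0),\qquad H=\max\{H_B:\mu_B\ne0\}.
\]
Call $B$ \emph{leading} if $\mu_B\ne0$ and $H_B=H$. With $W$ of covariance $\Sigma$, put $Z=\sum_{B\text{ leading}}\mu_BZ_B$ if $H>\frac12$, and $Z=0$ otherwise.

The heavy-tailed part is built from the next definition.

\begin{definition}[Profiles]\label{profile}
Multiplying out writes $d_k-w_\emptyset$ as a sum of \emph{monomials} $w_D\prod_{A\in\pi}c^A_{k-l_A}\xi^A_{l_A}$, where $\pi$ is a partition of $D$ and the sites $l_A$ are distinct. The site $l_A$ is \emph{multiple} if $|A|\ge2$. Write $l'\prec l$ if $\Xi_{l'}<\Xi_l$, or if $\Xi_{l'}=\Xi_l$ and $l'<l$. The \emph{leader} of a monomial is its $\prec$-largest multiple site, if it has one. Let $\chi_{l,j}$ be the sum of the monomials of $d_{l+j}$ with leader $l$. The sequence $\chi_l=(\chi_{l,j})_{j\in\Z}$ is the \emph{profile} of $l$, and $\eta=\sum_j\chi_{0,j}$.
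\end{definition}

These series converge by Lemma \ref{profbound} below. Given i.i.d.\ copies $\chi'_l$, $l\in\Z$, of $\chi_0$, define a shot noise sum and a random walk by
\[
X_n=\sum_{k=1}^n\sum_{l\in\Z}\big(\chi'_{l,k-l}-E\chi'_{l,k-l}\big),\qquad T_n=\sum_{l=1}^n\Big(\sum_j\chi'_{l,j}-E\eta\Big).
\]

\begin{theorem}\label{main}
Assume (Reg), (Tail), (Decay) and $\gamma:=H\vee\frac1\alpha>\frac12$. Then there is $\epsilon>0$ such that the innovations, $W$ and $(\chi'_l)$ can be constructed on one probability space, with $(\chi'_l)$ independent of $W$, and
\begin{equation}\label{sip}
S_n=Z(n)+X_n+O(n^{\gamma-\epsilon})\quad\mbox{a.s.}
\end{equation}
Moreover, $X_n-T_n=O_P(n^{\gamma-\epsilon})$.
\end{theorem}

Large values of $d_k$ come in clusters, and one cluster may be produced by several large innovations. Definition \ref{profile} charges each cluster to a single site, after which large profiles no longer cluster. Sequence-valued clusters and their anchoring at a largest value are familiar from extreme value theory \cite{DH,BPS}; here the anchoring is done on the innovations and needs no regular variation. The reduction of a heavy-tailed contribution to an i.i.d.\ sum has a precedent in \cite{Surg04,Vai}, and we use block couplings in the manner of \cite{BP}. Exact independence comes from exchanging blocks between two independent copies of the innovations.

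The next theorem treats light tails with weak or critical memory.

\begin{theorem}\label{brown}
Assume (Decay), $\alpha>2$ and $H\le\frac12$, and let $\beta>1/\alpha$. There is $\varsigma\ge0$ and, on a suitable space, a standard Wiener process $W_0$ such that almost surely
\[
S_n=\begin{cases}W_0(\varsigma^2n)+O(n^{1/2-\epsilon}),&H<\frac12,\\ W_0(\varsigma^2n\log n)+O\big(n^{1/2}(\log n)^\beta\big),&H=\frac12.\end{cases}
\]
\end{theorem}

Since $\beta$ can be taken below $\frac12$, the functional central limit theorem and the LIL hold in both cases. The non-central limit theorems come from Theorem \ref{main}.

\begin{corollary}\label{weak}
Assume the conditions of Theorem \ref{main}.

(a) If $H>1/\alpha$, then $n^{-H}S_{\lfloor nt\rfloor}$ converges weakly to $Z$ in $D[0,1]$.

(b) Let $\alpha<2$. Suppose that $a_n^{-1}T_{\lfloor nt\rfloor}$ converges to an $\alpha$-stable motion $\Lambda$, and that $n^H/a_n\to\lambda\in[0,\infty]$. Then, in finite-dimensional distributions,
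\[
a_n^{-1}S_{\lfloor nt\rfloor}\to\Lambda(t)+\lambda Z(t)\ \mbox{ if }\lambda<\infty,\qquad n^{-H}S_{\lfloor nt\rfloor}\to Z(t)\ \mbox{ if }\lambda=\infty,
\]
where $\Lambda$ and $Z$ are independent.

(c) If $b_n\ge n^{\gamma-o(1)}$, then every subsequential finite-dimensional limit of $b_n^{-1}S_{\lfloor nt\rfloor}$ is a multiple of $Z$ plus an independent L\'evy process.
\end{corollary}

The hypothesis on $T_n$ in (b) is the classical domain of attraction condition for the single variable $\eta$. It can often be checked with the following formula. Let $\mathcal H$ be the family of admissible $A$ such that $E|\xi_0^A|^p=\infty$ for all $p>\alpha$. Let $\check x_j$ be $x_j$ with the innovation $\xi_0$ deleted.

\begin{proposition}\label{explicit}
Assume (Reg), (Tail), (Decay) and $\alpha<2$, and that any two members of $\mathcal H$ intersect. Then, for some $p>\alpha$, $\ \sup_j\|\partial_AP(\check x_j)\|_p<\infty$ for $A\in\mathcal H$, and
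\[
\sum_j\Big\|\chi_{0,j}-\sum_{A\in\mathcal H}c_j^A\xi_0^A\,\partial_AP(\check x_j)\Big\|_p<\infty .
\]
\end{proposition}

\begin{remark}
In this situation $\eta$ equals $\sum_{A\in\mathcal H}\xi_0^AG_A$ up to a lighter term, where $G_A=\sum_jc_j^A\partial_AP(\check x_j)$ is independent of $\xi_0$. If $(\xi_0^A)_{A\in\mathcal H}$ is regularly varying, the tails of $\eta$ follow from Breiman's lemma \cite[Proposition A.1]{BDM}. In the setting of \cite{KP}, with their exponent $\alpha_0$ equal to $\alpha$, we have $\mathcal H=\{[s]\}$, and the main part of $\eta$ is $\xi_0^{[s]}\sum_jc_j^{[s]}$.

For $d_k=(x_k^{(1)})^2x_k^{(2)}$, with independent coordinates of which only the first is heavy-tailed, the main part is $(\xi_0^{(1)})^2\sum_j(c_j^{(1)})^2x_j^{(2)}$. So $x^{(2)}$ enters the scale of the stable limit, although that limit is independent of the fractional Brownian motion generated by $x^{(2)}$. If $\mathcal H$ has disjoint members, $\eta$ may contain products of independent heavy-tailed variables, as in \cite{DR}. Theorem \ref{main} covers this case too.
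\end{remark}

We turn to almost sure growth.

\begin{corollary}\label{feller}
Under the conditions of Theorem \ref{main}, there is $\epsilon>0$ with the following property. If $b_n$ is regularly varying with index in $(\gamma-\epsilon,1)$, then $\limsup_n|S_n-Z(n)|/b_n$ is almost surely $0$ when $\sum_nP(\chi_0^*>b_n)<\infty$, and almost surely $\infty$ otherwise.
\end{corollary}

Let $\nu$ be the largest size of a leading set, and let $\mathcal U=\{\Sigma^{1/2}g:\|g\|_{L^2(\R;\R^s)}\le1\}$. For $f\in\mathcal U$, put
\[
z_f(t)=\sum_{B\text{ leading},\ |B|=\nu}\mu_B\int h_{B,t}(u)\prod_{r\in B}f_r(u_r)\,du,\qquad 0\le t\le1 .
\]

\begin{corollary}\label{lil}
Assume the conditions of Theorem \ref{main} with $\gamma=H$, and let $b_n=n^H(2\log\log n)^{\nu/2}$. If $\sum_nP(\chi_0^*>b_n)<\infty$, then almost surely the functions $S_{\lfloor nt\rfloor}/b_n$ are relatively compact in the uniform norm on $[0,1]$, with cluster set $\{z_f:f\in\mathcal U\}$. If the series diverges, then $\limsup_n|S_n|/b_n=\infty$ almost surely.
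\end{corollary}

\noindent{\bf Note on optimality and scope}:
The exponent $\gamma$ is the exact growth exponent of $S_n$ whenever the term that attains it is non-degenerate, as in Corollary \ref{weak}. We have not optimized $\epsilon$. The shot noise appears in (\ref{sip}), rather than $T_n$, because a large profile is released over several time steps; compare \cite{AT92}. Two situations are not settled here. One is the boundary $\alpha=2$ with $H\le\frac12$. The other is exact cancellation, when the dominant term vanishes (for instance $Z\equiv0$, or $\eta$ has a lighter tail than $\Xi_0$). There our theorems remain true but do not identify the first non-vanishing term.

\medskip
Finally, with light tails the Hermite approximation is not limited to polynomials.

\begin{theorem}\label{smooth}
Assume (Decay) and that $\xi_0$ has all moments. Let $d_k=F(x_k)$, where $F\in C^\infty(\R^s)$ and each derivative of $F$ has at most polynomial growth. For each list $B=(r_1,\dots,r_j)$ put $\mu_B=E\,\partial_{r_1}\cdots\partial_{r_j}F(x_0)/j!$, and define $H,Z,\nu,z_f$ as above, with lists in place of sets. If $H>\frac12$, then on a suitable space $S_n=Z(n)+O(n^{H-\epsilon})$ almost surely, and the functional LIL of Corollary \ref{lil} holds.
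\end{theorem}

\section{Proof of Theorem \ref{main}}
A superscript $m$ indicates that every filter $c_u^{(r)}$ has been replaced by $c_u^{(r)}\one_{\{|u|\le m\}}$.

\subsection{Light-tailed Terms}
\subsubsection{Decomposition of the partial sums}
Put $\zeta_l^A=\xi_l^A-E\xi_l^A$. A \emph{term} is a sequence
\[
e_k=\sumd_{l_1,\dots,l_j}K(k-l_1,\dots,k-l_j)\prod_{i=1}^j\zeta_{l_i}^{A_i},\qquad |K(u)|\ll\prod_{i=1}^j\br{u_i}^{-\tau_i},
\]
with admissible $A_i$, in which each index $i$ is either \emph{short}, meaning $\tau_i\ge2\sigma$, or \emph{long}, meaning $A_i=\{r\}$ and $\tau_i=\sigma_r$. We write $u=(u',u'')$ for the short and long coordinates.

\begin{lemma}\label{mom}
Suppose that all the $\zeta^{A_i}_0$ belong to $L^p$.

(a) If $p\ge2$, then $\big\|\sum^{\ne}a(l)\prod_i\zeta^{A_i}_{l_i}\big\|_p\ll\|a\|_{\ell^2}$.

(b) If $1<p\le2$ and $e_k$ has a short index, then
\[
\Big\|\sum_{k=1}^ne_k\Big\|_p\ll n^{1/p}\sum_{u'}\|K(u',\cdot)\|_{\ell^2}\ll n^{1/p}.
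\]
\end{lemma}
\begin{proof}
By Theorem \ref{classical}(a) we may use an independent copy of the innovations for each $i$. Part (a) follows by applying the Marcinkiewicz--Zygmund and Minkowski inequalities to one copy at a time.

For (b), let index $1$ be short and fix $u'$. The corresponding part of the sum is $\sum_k\zeta^{A_1}_{k-u_1}G_k$, where $(G_k)$ is independent of the first copy. The other short factors of $G_k$ are in $L^p$, and its long factors are in $L^2$, so $\|G_k\|_p\ll\|K(u',\cdot)\|_{\ell^2}$. Apply Theorem \ref{classical}(b) conditionally on $(G_k)$ and sum over $u'$.
\end{proof}

Define
\[
Y_B(n)=\sum_{k=1}^n\ \sumd_{(l_r)}\ \prod_{r\in B}c^{(r)}_{k-l_r}\xi^{(r)}_{l_r}.
\]
By Lemmas \ref{mom}(a) and \ref{sums},
\begin{equation}\label{Yvar}
\|Y_B(n)\|_2^2\ll\sum_{k,k'\le n}\br{k-k'}^{2H_B-2}.
\end{equation}

\begin{lemma}\label{decomp}
We have $S_n=\sum_B\mu_BY_B(n)+R_n$ with $R_n=\sum_{k=1}^n(g_k+\tilde g_k)$. Here $g_k$ and $\tilde g_k$ are finite sums of terms that have a short index. Each term of $g_k$ has some $|A_i|\ge2$, while the terms of $\tilde g_k$ involve only singletons. For $1<p<\alpha\wedge2$,
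\begin{equation}\label{gtrunc}
\Big\|\sum_{k=1}^n(g_k-g_k^m)\Big\|_p\ll n^{1/p}m^{-\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that the filters have finite support. Substitute $\xi^A=\zeta^A+E\xi^A$ in each monomial and expand. The coefficient of $\prod_i\zeta^{A_i}_{k-u_i}$ coming from a set $D$ is $w_D\,M(u)\prod_ic^{A_i}_{u_i}$. Here $M(u)$ is the mean of $\prod_{r\in D\setminus\bigcup A_i}x^{(r)}_k$ after the sites $k-u_i$ are deleted. Let $M$ be the same mean without deletion.

Only partitions without singletons contribute to these means, and $|c_u^A|\ll\br u^{-2\sigma}$ when $|A|\ge2$. Hence
\[
M(u)\ll1,\qquad M(u)-M\ll\sum_i\br{u_i}^{-2\sigma},\qquad M(u)-M^m(u)\ll m^{1-2\sigma}.
\]
Collect in $g_k$ the terms with some $|A_i|\ge2$. In the others write $M(u)=M+(M(u)-M)$. The first part gives $\sum_B\mu_BY_B$. The second splits into terms with a short index, which form $\tilde g_k$.

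For a term of $g_k$, truncation changes the kernel by at most a constant times
\[
\prod_i\br{u_i}^{-\tau_i}\big(\one_{\{\max_i|u_i|>m\}}+m^{1-2\sigma}\big).
\]
So Lemma \ref{mom}(b) gives (\ref{gtrunc}). The same bounds show that all the expressions converge in $L^p$ as $m\to\infty$. This extends the identity to general filters.
\end{proof}

Lemmas \ref{mom}, \ref{decomp} and \ref{chain}, with (\ref{Yvar}) and the Borel--Cantelli lemma, give
\begin{equation}\label{crude}
R_n=O\big(n^{\frac1{\alpha\wedge2}+o(1)}\big),\qquad Y_B(n)=O\big(n^{(H_B\vee\frac12)+o(1)}\big)\quad\mbox{a.s.}
\end{equation}

\subsubsection{Approximation by Hermite processes}
Identify the site $l$ with $(l-1,l]$. Cut each of $(N,2N]$ and $(-2N,-N]$ into dyadic intervals of length $M=2^{\lfloor\frac12\log_2N\rfloor}$. These intervals, together with $(-1,1]$, are called \emph{blocks}. For a block $I$, write $\xi_I=(\xi_l)_{l\in I}$ and $\xi(I)=\sum_{l\in I}\xi_l$. Write $W_I$ for the increment process of $W$ on $I$, and $W(I)$ for its total increment.

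\begin{proposition}\label{hermapprox}
Suppose that the pairs $(\xi_I,W_I)$ are independent over the blocks, and that for some $\kappa'>0$
\begin{equation}\label{blockcoupling}
E|\xi(I)-W(I)|^2\ll|I|^{1-\kappa'}.
\end{equation}
Then $Y_B(n)=Z_B(n)+O(n^{H_B-\epsilon})$ almost surely, for every list $B$ with $H_B>\frac12$.
\end{proposition}
\begin{proof}
Let $n$ be large. Retain the blocks contained in $\{n^{3/4}\le|u|\le n^{3/2}\}$. Their lengths lie between constant multiples of $n^{3/8}$ and $n^{3/4}$. For $0<v\le n$, put $\psi_r(v,u)=\phi_r(v-u_I)$ if $u$ lies in a retained block $I$ whose right endpoint $u_I$ satisfies $|v-u_I|\ge n^{7/8}$. Put $\psi_r(v,u)=0$ otherwise.

Let $f$ denote either $\phi_r(v-u)$ or $c^{(r)}_{\lceil v\rceil-\lceil u\rceil}$. Both $f$ and $\psi_r$ are $\ll|v-u|^{-\sigma_r}$, and by (Decay)
\begin{equation}\label{steperr}
f-\psi_r(v,u)\ll|v-u|^{-\sigma_r}\big(n^{-\epsilon}+\one_{E_v}(u)+\one_{\{|u|>n^{3/2}/2\}}\big),
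\end{equation}
where $E_v=\{|u|\le2n^{3/4}\}\cup\{|u-v|\le2n^{7/8}\}$.

Define $\Psi(u)=\int_0^n\prod_{r\in B}\psi_r(v,u_r)\,dv$ if the $u_r$ lie in distinct blocks, and $\Psi(u)=0$ otherwise. Let $K(u)=\int_0^n\prod_{r\in B}c^{(r)}_{\lceil v\rceil-\lceil u_r\rceil}\,dv$, which is the kernel of $Y_B(n)$. We claim that, in $L^2(\R^B)$,
\begin{equation}\label{kernelerr}
\|\Psi\|\ll n^{H_B},\qquad\|K-\Psi\|+\|h_{B,n}-\Psi\|\ll n^{H_B-\epsilon}.
\end{equation}
Indeed, the squared norm of $\int_0^n\prod_r|v-u_r|^{-\sigma_r}dv$ is
\[
\int_0^n\!\!\int_0^n\prod_{r\in B}\Big(\int|v-u|^{-\sigma_r}|v'-u|^{-\sigma_r}du\Big)dv\,dv'=C\int_0^n\!\!\int_0^n|v-v'|^{2H_B-2}dv\,dv'\ll n^{2H_B}.
\]
Each error adds the factor $n^{-\epsilon}$ or restricts one of the inner integrals.
\begin{itemize}
\item The restriction $u_r\in E_v$ confines $u_r$ to a set of measure $O(n^{7/8})$. So does the requirement that $u_r$ share a retained block with a given $u_{r'}$. By Lemma \ref{sums}(b), the bound then gains a factor $n^{7\delta/8}|v-v'|^{-\delta}$. For small $\delta<2H_B-1$, the double integral is $\ll n^{2H_B-\delta/8}$.
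\item The restriction $|u_r|>n^{3/2}/2$ makes the inner integral $\ll n^{\frac32(1-2\sigma_r)}\le n^{-\theta}|v-v'|^{1-2\sigma_r}$.
\end{itemize}
This proves (\ref{kernelerr}).

Consequently, up to errors $\ll n^{H_B-\epsilon}$ in $L^2$, the variables $Y_B(n)$ and $Z_B(n)$ equal
\[
\sumd_{(I_r)}\Psi\big((I_r)\big)\prod_{r\in B}\xi^{(r)}(I_r)\qquad\mbox{and}\qquad\sumd_{(I_r)}\Psi\big((I_r)\big)\prod_{r\in B}W^{(r)}(I_r).
\]
Change one factor at a time from $\xi$ to $W$. In each resulting sum, products that use different sets of blocks are orthogonal. Every factor has variance $\ll|I_r|$, and by (\ref{blockcoupling}) one factor has variance $\ll n^{-3\kappa'/8}|I_r|$. Hence $\Delta_n=Y_B(n)-Z_B(n)$ satisfies $\|\Delta_n\|_2\ll n^{H_B-\epsilon}$.

We also have $\|\Delta_n-\Delta_{n'}\|_2\ll|n-n'|^{H_B}$. Cut $[1,N]$ into $J$ intervals of equal length and apply Lemma \ref{chain} on each. Since $H_B>\frac12$,
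\[
\Big\|\max_{n\le N}|\Delta_n|\Big\|_2\ll J^{1/2}\big(N^{H_B-\epsilon}+(N/J)^{H_B}\big).
\]
Take $J$ of order $N^\epsilon$ and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Heavy-tailed Terms}
\subsubsection{Moments of the profiles}
\begin{lemma}\label{profbound}
For $1<p<\alpha\wedge2$,
\[
\|\chi_{0,j}\|_p\ll\br j^{-2\sigma},\qquad\sum_j\|\chi_{0,j}-\chi^m_{0,j}\|_p\ll m^{-\theta}.
\]
Moreover $\|X_n\|_p\ll n^{1/p}$ and $\|X_n-T_n\|_p\ll n^{1/p-\theta}$.
\end{lemma}
\begin{proof}
Fix a partition and the positions of the multiple sites. The leader is determined by the innovations at these sites. The sum over the remaining sites is independent of those innovations. Its $L^2$ norm is $O(1)$, and truncation changes it by $O(m^{-\theta})$ in $L^2$. Summing over the multiple sites other than $0$, with $|c^A_u|\ll\br u^{-2\sigma}$, gives the first two bounds.

For the others, apply Theorem \ref{classical}(b) for each lag $j$ and sum over $j$. For $X_n-T_n$ this gives $\sum_j\br j^{-2\sigma}(|j|\wedge n)^{1/p}\ll n^{1/p-\theta}$.
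\end{proof}

For the rest of this subsection, $1<\alpha<2$. Set
\[
\beta=\frac{2/\alpha-1}{2s+2},\qquad\delta=\frac{\beta(2-\alpha)}{20},\qquad\delta'=\frac{\delta(2-\alpha)}{4s+8},
\]
and note that $\delta<1/100$. On the range $(N,2N]$ we use
\[
m=\lceil N^{\delta'}\rceil,\qquad b=N^{1/\alpha-\delta}.
\]
We fix $p<\alpha$ so close to $\alpha$ that $b^{-p}\le N^{-1+3\delta}$ and
\begin{equation}\label{choice}
N^{1/p}m^{-\theta}+(Nm)^{1/2}+m(Nb^{2-p})^{1/2}\ll N^{1/\alpha-\epsilon}.
\end{equation}
This is possible because, at $p=\alpha$, the three exponents are $\frac1\alpha-\delta'\theta$, $\frac{1+\delta'}2$ and $\frac1\alpha+\delta'-\frac{\delta(2-\alpha)}2$, all smaller than $\frac1\alpha$.

We realize each $\chi'_l$ as the profile of site $0$ in its own copy $\omega_l$ of the whole innovation sequence. The truncations $\chi'^m_l$ are then defined for all $m$ at once.

\subsubsection{Conversion to finite range and truncation}
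Call a profile $z$ \emph{large} if $|z|_1>b$. Let $V_l$ equal $\chi_l^m$ if this profile is large, and $0$ otherwise. Define $V_l'$ from $\chi'^m_l$ in the same way. Note that $\chi^m_{l,j}=0$ for $|j|>m$, and that $\chi_l^m$ depends only on the sites within $2m$ of $l$. By Lemma \ref{profbound},
\begin{equation}\label{onelarge}
P(V_l\ne0)\ll b^{-p}\le N^{-1+3\delta}.
\end{equation}

\begin{lemma}\label{reduce}
Under any coupling of $(\xi_l)$ and $(\omega_l)$, almost surely and uniformly in $N<n\le2N$,
\[
(R_n-R_N)-(X_n-X_N)=\sum_{k=N+1}^n\sum_l\big(V_{l,k-l}-V'_{l,k-l}\big)+O(N^{1/\alpha-\epsilon}).
\]
\end{lemma}
\begin{proof}
The sum $\sum_l\chi^m_{l,k-l}$ consists of all monomials of $d_k^m$ that have a multiple site. After centering, it therefore differs from $g_k^m$ by a combination of truncated terms involving only singletons. That combination is centered and $2m$-dependent, with variance bounded uniformly in $m$.

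By Lemmas \ref{mom} and \ref{decomp}, replacing $g_k+\tilde g_k$ by the centered $\sum_l\chi^m_{l,k-l}$ thus changes a sum over an interval $J$ by two errors. One is $\ll|J|^{1/p}m^{-\theta}$ in $L^p$, and the other is $\ll(|J|m)^{1/2}$ in $L^2$. By Lemma \ref{profbound} and Theorem \ref{classical}(b), replacing $\chi'_l$ by $\chi'^m_l$ in the shot noise costs $\ll|J|^{1/p}m^{-\theta}$ in $L^p$.

The profiles $\chi_l^m-V_l$ are $4m$-dependent, and $E|\chi^m_l-V_l|_1^2\ll b^{2-p}$. Their centered contribution to a sum over $J$ has variance
\[
\ll m(|J|+m)b^{2-p}\ll m^2|J|b^{2-p}.
\]
The same holds for $\chi'^m_l-V'_l$. The means of $V_l$ and $V'_l$ are equal, so they cancel. Now apply Lemma \ref{chain}, (\ref{choice}) and the Borel--Cantelli lemma.
\end{proof}

\subsubsection{Bounding the probability of two large profiles}
The next lemma is the reason for introducing leaders.

\begin{lemma}\label{nocluster}
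For $l\ne l'$, $\ P(V_l\ne0,V_{l'}\ne0)\ll m^{2s+2}N^{-1-7\delta}$.
\end{lemma}
\begin{proof}
It suffices to bound $P(V_{l'}\ne0,\ l'\prec l)$ for all $l\ne l'$. The quantity $|\chi^m_{l'}|_1$ is at most the sum of the absolute values of $O(m^{s+1})$ monomials, each counted only when its leader is $l'$. Put $t=N^\beta$.

\emph{Case 1: $\Xi_{l'}\le t$.} In a monomial led by $l'$, each factor $\xi^A$ at a multiple site is at most $t$ in absolute value. The other factors are independent and square integrable. By Chebyshev's inequality, this case has probability
\[
\ll m^{2s+2}t^{2s}b^{-2}=m^{2s+2}N^{-1-2\beta+2\delta}.
\]

\emph{Case 2: $\Xi_{l'}>t$.} Then $\Xi_l>t$. Since $l'\prec l$, a monomial led by $l'$ cannot have $l$ as a multiple site. Such a monomial $\mathsf m$ either omits $l$ or contains just one coordinate of $\xi_l$. By independence and H\"older's inequality,
\[
E\big[|\mathsf m|^p\one_{\{\Xi_l>t\}}\big]\ll E\big[\br{\xi_l}^p\one_{\{\Xi_l>t\}}\big]\ll P(\Xi_l>t)^{1-p/2}\ll t^{-(1-\alpha/2)}=N^{-10\delta}.
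\]
By Markov's inequality, this case has probability $\ll m^{2s+2}b^{-p}N^{-10\delta}$.

Both bounds are $\ll m^{2s+2}N^{-1-7\delta}$.
\end{proof}

\subsubsection{Construction of the coupling}
For a block $I\subseteq(N,2N]$, let $I^\circ$ be the set of sites $l$ with $\{l-2m,\dots,l+2m\}\subseteq I$. The vector $V_I=(V_l)_{l\in I^\circ}$ is a function of $\xi_I$, which we write as $V_I(\xi_I)$. Let $V'_I=(V'_l)_{l\in I^\circ}$, and let $\#$ and $\#'$ count the nonzero entries of the two vectors.

These vectors have the same one-site marginals. For a set $F$ of nonzero profiles,
\[
P(V_l\in F,\ \#=1)=P(V_l\in F)-P(V_l\in F,\ \#\ge2),
\]
and likewise for $V'$. Hence their laws are at total variation distance $\ll E\#(\#-1)+E\#'(\#'-1)$. By $4m$-dependence, (\ref{onelarge}) and Lemma \ref{nocluster}, the sum of these distances over the blocks of $(N,2N]$ is
\begin{equation}\label{tv}
\ll Nm^{2s+3}N^{-1-7\delta}+NMN^{-2+6\delta}\ll N^{-6\delta}.
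\end{equation}

Independently for each such block, construct two independent pairs.
\begin{enumerate}
\item A copy $\xi'_I$ of the block of innovations, and $(\omega_l)_{l\in I}$, coupled so that $P(V_I(\xi'_I)\ne V'_I)$ equals the total variation distance.
\item Another copy $\xi''_I$, and $W_I$, coupled by Lemma \ref{clt} so that $E|\xi''(I)-W(I)|^2\ll|I|^{1-\kappa'}$.
\end{enumerate}
Then define
\[
\xi_I=\begin{cases}\xi''_I,&\mbox{if }V_I(\xi_I')=V_I(\xi''_I)=0,\\ \xi'_I,&\mbox{otherwise.}\end{cases}
\]
Exchanging $\xi'_I$ and $\xi''_I$ on the symmetric event $\{V_I(\xi_I')=V_I(\xi''_I)=0\}$ preserves their joint law. So $\xi_I$ has the correct distribution. On blocks contained in $(-\infty,1]$, use only the second pair, set $\xi_I=\xi''_I$, and take the $\omega_l$ independent of everything else.

The resulting $(\xi_l)$ is i.i.d. The whole sequence $(\omega_l)$ is independent of $W$, because the two come from different pairs.

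By (\ref{onelarge}), $P(\xi_I\ne\xi''_I)\ll MN^{-1+3\delta}\ll M^{-1/2}$. H\"older's inequality and (Reg) give
\[
E|\xi(I)-\xi''(I)|^2\ll M\cdot M^{-\frac12(1-2/q)}.
\]
Thus (\ref{blockcoupling}) holds for $\xi$, with a smaller $\kappa'$.

In all cases $V_I(\xi_I)=V_I(\xi'_I)$. By (\ref{tv}), almost surely for all large $N$, we therefore have $V_l=V'_l$ at every site of every $I^\circ\subseteq(N,2N]$. Only $O(mN^{1/2})$ other sites lie within $m$ of $(N,2N]$. By (\ref{onelarge}), almost surely for all large $N$, both $V_l$ and $V'_l$ vanish at all of them. The double sum in Lemma \ref{reduce} is then zero. Adding over the powers of two, we obtain
\begin{equation}\label{heavy}
R_n=X_n+O(n^{1/\alpha-\epsilon})\quad\mbox{a.s.}
\end{equation}

\subsection{Final Rate of Convergence for Theorem \ref{main}}
If $\alpha<2$, use the coupling just constructed, so that (\ref{heavy}) holds. If $\alpha\ge2$, couple $\xi$ with $W$ block by block using Lemma \ref{clt}, and take the $\chi'_l$ independent of both. In that case $R_n$ and $X_n$ are $O(n^{1/2+o(1)})$ almost surely, by (\ref{crude}) and Lemmas \ref{profbound} and \ref{chain}.

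In either case Proposition \ref{hermapprox} applies. If $H>\frac12$, it replaces each leading $Y_B$ by $Z_B$ with error $O(n^{H-\epsilon})$. All remaining $Y_B$ with $\mu_B\ne0$ are $O(n^{\gamma-\epsilon})$ by (\ref{crude}). Lemma \ref{decomp} now gives (\ref{sip}). The last assertion follows from Lemma \ref{profbound} with $p$ close to $\alpha\wedge2$. \hfill$\Box$

\section{Proofs of the Remaining Results}
\subsection{Proof of Theorem \ref{brown}}
Fix $p\in(2,\alpha)$ with $p\beta>1$. For an interval $J$, put $S_J=\sum_{k\in J}(d_k-Ed_k)$ and $U_J=E[S_J\mid\xi_J]$. We first show that, for some $\delta>0$,
\begin{equation}\label{boundary}
\begin{array}{lll}
\|S_J\|_p^2\ll|J|,&\|S_J-U_J\|_p\ll|J|^{1/2-\delta},&\mbox{if }H<\frac12,\\[2pt]
\|S_J\|_p^2\ll|J|\log(2|J|),\quad&\|S_J-U_J\|_p\ll|J|^{1/2},&\mbox{if }H=\frac12.
\end{array}
\end{equation}
Take $J=[1,n]$. By Lemma \ref{mom}(a), each term in Lemma \ref{decomp} contributes $\ll\sum_{k,k'}G(k-k')$ to $\|S_J\|_p^2$, where
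\[
G(h)=\prod_i\sum_l\br l^{-\tau_i}\br{l+h}^{-\tau_i}.
\]
By Lemma \ref{sums}, $G$ is summable, except for the $Y_B$ with $H_B=\frac12$, where $G(h)\ll\br h^{-1}$. This gives the first column.

In $S_J-U_J$ only products with some $l_i\notin J$ remain. For these, $\br{k-l_i}\ge\Delta_k:=k\wedge(n+1-k)$. We may therefore lower $\tau_i$ by $\delta$ and gain a factor $\Delta_k^{-\delta}$. With $G_\delta$ the modified function, the squared norm is
\[
\ll\sum_{k\le n}\Delta_k^{-2\delta}\sum_{|h|<n}G_\delta(h)\ll n^{1-2\delta}\sum_{|h|<n}G_\delta(h).
\]
For small $\delta$ the last sum is bounded, except when $H_B=\frac12$, where it is $\ll n^{2\delta}$. This proves (\ref{boundary}).

\medskip\noindent{\bf Variances.}
For a dyadic $J$ with halves $J',J''$, put $\rho_J=U_J-U_{J'}-U_{J''}$. It is a centered function of $\xi_J$, and it obeys the bound for $S_J-U_J$ in (\ref{boundary}). Let $\varsigma_M=M^{-1/2}\|U_J\|_2$ for $|J|=M$. Since $U_{J'}$ and $U_{J''}$ are independent, $|\varsigma_M-\varsigma_{M/2}|\le M^{-1/2}\|\rho_J\|_2$. So $\varsigma_M=\varsigma+O(M^{-\delta})$ for some $\varsigma\ge0$ if $H<\frac12$.

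Now let $H=\frac12$, and let $B,B'$ be leading. The covariance at lag $h>0$ of the summands of $Y_B$ and $Y_{B'}$ is the following sum over bijections $r\mapsto r'$ from $B$ to $B'$:
\[
\sum\ \sumd_{(l_r)}\ \prod_{r\in B}\Sigma_{rr'}\,c^{(r)}_{l_r}c^{(r')}_{l_r+h}.
\]
Dropping the condition of distinctness costs $O(h^{-2\sigma})$, by Lemma \ref{sums}. By (Decay) and a Riemann sum approximation,
\[
\sum_lc_l^{(r)}c_{l+h}^{(r')}=h^{1-\sigma_r-\sigma_{r'}}\Big(\int\phi_r(u)\phi_{r'}(u+1)\,du+O(h^{-\epsilon})\Big).
\]
The exponents add up to $H_B+H_{B'}-2=-1$. Thus the leading part of $S_n$ has variance $\varsigma^2n\log n+O(n)$ for some $\varsigma\ge0$. The rest has variance $O(n)$, so $\varsigma_M=\varsigma(\log M)^{1/2}+O(1)$.

\medskip\noindent{\bf Coupling.}
Cut $(N,2N]$ into dyadic intervals $I$ of length $M$. Take $M$ of order $N^{1/2}$ if $H<\frac12$, and $N/M$ of order $(\log N)^{p/(p-2)}$ if $H=\frac12$. Let $v(t)$ be $\varsigma^2t$ and $\varsigma^2t\log t$ in the two cases. By Theorem \ref{classical}(c), applied independently for each $N$, we couple the i.i.d.\ variables $U_I$ with $\varsigma_M\mathsf B(I)$, where $\mathsf B$ is a standard Wiener process. We compare $S_n-S_N$ with $\int_N^n\sqrt{v'}\,d\mathsf B$. There are three errors, each measured by the $L^p$ norm of its maximum over $n\in(N,2N]$.
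\begin{enumerate}
\item The coupling error and the oscillation of both processes within the intervals $I$ are $\ll(N/M)^{1/p}M^{1/2}$, with an extra factor $(\log N)^{1/2}$ if $H=\frac12$. Here we use (\ref{boundary}) and Lemma \ref{chain}.
\item Replacing $\varsigma_M$ by $\sqrt{v'}$ costs $\ll N^{1/2}M^{-\delta}$ if $H<\frac12$, and $\ll N^{1/2}$ if $H=\frac12$.
\item If $n$ is a multiple of $M$, then
\[
S_n-S_N-\sum_{I\subseteq(N,n]}U_I=\sum_K(S_K-U_K)+\sum_{J\subseteq(N,n],\ |J|>M}\rho_J,
\]
where $K$ runs over the binary decomposition of $(N,n]$ and $J$ is dyadic. There is at most one $K$ of each length, and the $\rho_J$ of a given length are i.i.d. Hence each length $L\in[M,N]$ contributes $\ll(N/L)^{1/2}$ times the bound for $S_J-U_J$ in (\ref{boundary}) with $|J|=L$. The total is $\ll N^{1/2}M^{-\delta}$ if $H<\frac12$, and $\ll N^{1/2}\log\log N$ if $H=\frac12$.
\end{enumerate}
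The sum of the three errors is $\ll N^{1/2-\epsilon}$ or $\ll N^{1/2}\log\log N$, respectively. Apply the Borel--Cantelli lemma, add over $N$, and represent $\int_1^n\sqrt{v'}\,d\mathsf B$ as $W_0(v(n)-v(1))$, up to which a shift of time by $v(1)$ is immaterial. \hfill$\Box$

\subsection{Proofs of the Corollaries}
\begin{proof}[Proof of Corollary \ref{weak}]
In (a), $X_n=O(n^{H-\epsilon})$ almost surely, so the claim follows from (\ref{sip}) and the self-similarity and continuity of $Z$.

For (b) and (c), Theorem \ref{main} gives $S_{\lfloor nt\rfloor}=Z(nt)+T_{\lfloor nt\rfloor}+O_P(n^{\gamma-\epsilon})$ with independent summands. Since $a_n=n^{1/\alpha+o(1)}$, this proves (b).

In (c), tightness of a sum of independent variables implies tightness of their symmetrizations. So $n^H/b_n$ is bounded along the subsequence, unless $Z\equiv0$, and then $T_n/b_n$ is tight. Along a further subsequence both parts converge, and a limit of rescaled random walks is a L\'evy process.
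\end{proof}

\begin{proof}[Proof of Corollary \ref{feller}]
Take $\epsilon<\gamma-\frac12$. By (\ref{sip}) it suffices to prove the dichotomy for $X_n$. If $\alpha\ge2$, then the series converges and $X_n=o(b_n)$, by Lemmas \ref{profbound} and \ref{chain}. So let $\alpha<2$.

Put $m=\lceil N^{1/10}\rceil$ and $t=N^{3/(5\alpha)}$, and delete the entries with $|j|>m$ from all profiles $\chi'_l$. By the same two lemmas, this changes $X_n$, $T_n$ and $(\chi'_l)^*$ by $O(N^{1/\alpha-\epsilon})$ almost surely, uniformly in $n,|l|\le3N$.

The probability that two sites in $[-3N,3N]$ at distance at most $2m$ both have $|\chi'_l|_1>t$ is $\ll Nmt^{-2p}$. This is summable over $N$ for $p$ near $\alpha$, so eventually there is no such pair. Note that $mt\ll N^{4/(5\alpha)}$.

After the deletion, $X_n-T_n$ involves only the sites within $m$ of $0$ or of $n$. An increment of $X$ over a subinterval of $[l-m,l+m]$ involves only the sites within $2m$ of $l$. Hence, almost surely,
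\begin{align*}
\max_{n\le N}|X_n-T_n|&\ll\max_{|l|\le2N}(\chi_l')^*+O(N^{1/\alpha-\epsilon}),\\
\max_{N/2<l\le N}(\chi'_l)^*&\le2\max_{n\le2N}|X_n|+O(N^{1/\alpha-\epsilon}).
\end{align*}
By regular variation, convergence of $\sum_nP(\chi_0^*>Cb_n)$ does not depend on $C>0$. If the series converges, then $(\chi'_l)^*=o(b_{|l|})$. Also $T_n=o(b_n)$ by Theorem \ref{classical}(d), because $|\eta|\le\chi_0^*$. The first inequality gives $X_n=o(b_n)$. If the series diverges, then $\limsup_l(\chi'_l)^*/b_l=\infty$ by independence, and the second inequality applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lil}]
By Corollary \ref{feller}, it suffices to prove the functional LIL for $Z$. For scalar $W$ this is the subject of \cite{MO86,MO87}. We include a proof that covers our setting.

Let $W_n(u)=n^{-1/2}W(nu)$ and $\ell_n=2\log\log n$. Then $n^{-H}Z_B(nt)$ is the process $Z_B(t)$ built from $W_n$, which we denote by $Z_B[W_n](t)$.

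Fix $\varepsilon>0$. Interpolate $h_{B,t}$ linearly in $t$ on a grid of mesh $1/J$. By Lemma \ref{chain}, this changes $Z_B$ by $\ll J^{1/2-H}$ in $L^2(C[0,1])$. Then approximate the kernels at the grid points by compactly supported off-diagonal step functions. We obtain kernels $\hat h_{B,t}$ and a process $\hat Z_B$ with
\[
\sup_{t\le1}\|h_{B,t}-\hat h_{B,t}\|_{L^2}\le\varepsilon,\qquad\Big\|\sup_{t\le1}|Z_B(t)-\hat Z_B(t)|\Big\|_2\le\varepsilon.
\]
Here $\hat Z_B[W]$ is a homogeneous polynomial of degree $|B|$ in finitely many increments of $W$.

Fix $\lambda>1$ and let $n=\lambda^k$. Theorem \ref{classical}(f) with exponent $2\log k$, and the Borel--Cantelli lemma, show that eventually
\[
\sup_{t\le1}\big|Z_B[W_n](t)-\hat Z_B[W_n](t)\big|\ll\varepsilon\,\ell_n^{|B|/2}.
\]
By Theorem \ref{classical}(e), the sequence $\ell_n^{-\nu/2}\sum_{B\text{ leading}}\mu_B\hat Z_B[W_n]$ is relatively compact. The terms with $|B|<\nu$ tend to zero. Its cluster set consists of the functions $z_f$, $f\in\mathcal U$, computed with $\hat h$ in place of $h$, and these are uniformly within $O(\varepsilon)$ of $z_f$.

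Letting $\varepsilon\to0$ proves the claim along $n=\lambda^k$. For $\lambda^{k-1}<n\le\lambda^k$, the normalized path is a rescaling of the one at $\lambda^k$. Equicontinuity and $\lambda\downarrow1$ complete the proof.
\end{proof}

\subsection{Proofs of Propositions \ref{single} and \ref{explicit}}\label{propproofs}
\begin{proof}[Proof of Proposition \ref{explicit}]
Call the members of $\mathcal H$ heavy, and the other admissible sets light. Singletons are light, and every light $\xi^A$ has a moment of some order greater than $\alpha$. A partition contains at most one heavy set. For $A\in\mathcal H$, the monomials of $\partial_AP(\check x_j)$ contain only light sets. The argument of Lemma \ref{profbound} then gives the first claim.

The sum over $A\in\mathcal H$ in the statement consists of the monomials of $d_j$ that carry a heavy set at site $0$. Its difference from $\chi_{0,j}$ consists of monomials in which $0$ is a multiple site. Each of them either contains only light sets, or has a heavy set $A$ at a site $l$ and a light set $A'$ at a multiple site $l'\succ l$. In the latter case, for $p_0<\alpha<p$,
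\[
|\xi_l^A\xi_{l'}^{A'}|^p\le\Xi_l^{p_0}\,\Xi_{l'}^{p-p_0}|\xi^{A'}_{l'}|^p.
\]
By independence and H\"older's inequality, the right side is integrable when $p_0$ and $p$ are close enough to $\alpha$. Summing as in Lemma \ref{profbound} bounds the $L^p$ norm of the difference by $C\br j^{-2\sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Take $s$ identical coordinates. Let $P$ be the symmetric polynomial, of degree one in each variable, with $P(x,\dots,x)=Q(x)$. Then $\mu_B$ depends only on $|B|$, and $\sum_{|B|=j}\mu_B=EQ^{(j)}(x_0)/j!$. So $Z=\mu Z_\nu$.

If $\alpha<2$, then $\mathcal H=\{[s]\}$. By Proposition \ref{explicit}, $\chi_{0,j}$ equals $c_j^s\xi_0^s$ up to a remainder that is summable in $L^p$ for some $p\in(\alpha,2)$. The shot noise of the remainder is $O(n^{1/p+o(1)})$ almost surely, which proves (a). If $\alpha\ge2$, the double sum in (a) is negligible.

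In (b), the moment condition is equivalent to $\sum_nP(|\xi_0|^s>b_n)<\infty$, with $b_n$ as in Corollary \ref{lil}. If $H>1/\alpha$, this series and the one in Corollary \ref{lil} both converge.

If $H\le1/\alpha$, then $\chi_0^*$ differs from $(c^s)^*|\xi_0|^s$ by a variable in $L^p$ with $p>\alpha$. When $H=1/\alpha$, the two series therefore converge together. When $H<1/\alpha$, the moment condition fails. Corollary \ref{feller}, applied to $n^\beta$ with $\beta$ slightly below $1/\alpha$, then shows that the $\limsup$ is infinite.

Finally, the constant in (b) is $\sup_f|z_f(1)|$. It is positive by polarization, since the kernel of $Z_\nu(1)$ is symmetric and nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
We derive an expansion of the type introduced by Ho and Hsing \cite{HH}. Let $\mathsf D_l$ be the identity minus expectation over $\xi_l$, and put $\mathsf D_E=\prod_{l\in E}\mathsf D_l$ for finite $E\subset\Z$. The Hoeffding component of $F(x_k)$ on $E$ is $f_{k,E}=E[\mathsf D_EF(x_k)\mid\xi_E]$.

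Let $C_u$ be the diagonal matrix with entries $c_u^{(r)}$, and let $(\xi'_l)$ be an independent copy of the innovations. Then $\mathsf D_EF(x_k)$ is an average of $\nabla^{|E|}F$, taken at intermediate points and applied to the vectors $C_{k-l}(\xi_l-\xi'_l)$, $l\in E$. Hence
\[
\|\mathsf D_EF(x_k)\|_2\ll\prod_{l\in E}\br{k-l}^{-\sigma}.
\]
Choose $K$ with $K(2\sigma-1)>1$. By orthogonality and Lemma \ref{sums},
\[
\sum_{|E|\ge K}\Big\|\sum_{k\le n}f_{k,E}\Big\|_2^2\le\sum_{|E|=K}\Big\|\sum_{k\le n}\mathsf D_EF(x_k)\Big\|_2^2\ll n.
\]

For $0<|E|<K$, move the intermediate point to $x_k$ with the sites of $E$ deleted, take the conditional expectation, and restore the deleted sites inside the mean. This gives
\[
\Big\|f_{k,E}-E\nabla^{|E|}F(x_0)\big[(C_{k-l}\xi_l)_{l\in E}\big]\Big\|_2\ll\prod_{l\in E}\br{k-l}^{-\sigma}\sum_{l\in E}\br{k-l}^{-\sigma}.
\]
These remainders are orthogonal for different $E$, and their bounds have a short index. Therefore $\|S_n-\sum_{|B|<K}\mu_BY_B(n)\|_2\ll n^{1/2}$.

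By Lemma \ref{chain}, the difference is $O(n^{1/2+o(1)})$ almost surely. Conclude with (\ref{crude}), Lemma \ref{clt}, Proposition \ref{hermapprox} and the LIL for $Z$ proved above. \hfill$\Box$

\appendix
\section{Technical Lemmas}
\begin{lemma}\label{sums}
(a) The sum $\sum_l\br l^{-\tau}\br{l+h}^{-\tau}$ is $\ll\br h^{1-2\tau}$ if $\frac12<\tau<1$, and $\ll\br h^{-\tau}$ if $\tau>1$.

(b) If $\frac12<\tau<1$, $0\le\delta<1-\tau$ and $E\subseteq\R$, then
\[
\int_E|v-u|^{-\tau}|v'-u|^{-\tau}du\ll|E|^\delta|v-v'|^{1-2\tau-\delta}.
\]
\end{lemma}
\begin{proof}
Part (a) follows from \cite[Lemma 3]{KP}. For (b), use H\"older's inequality with exponent $1/(1-\delta)$ and rescale $u$ by $|v-v'|$.
\end{proof}

\begin{lemma}\label{chain}
For random variables $e_k$ and $p\ge1$,
\[
\Big\|\max_{n\le N}\Big|\sum_{k=1}^ne_k\Big|\Big\|_p\le\sum_{2^i\le N}(N/2^i)^{1/p}\max_{J}\Big\|\sum_{k\in J}e_k\Big\|_p,
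\]
where $J$ runs over the dyadic intervals of length $2^i$ in $(0,N]$.
\end{lemma}
\begin{proof}
The interval $(0,n]$ is a disjoint union of dyadic intervals of different lengths. For each length, bound the maximum over $J$ by the $\ell^p$ norm.
\end{proof}

\begin{lemma}\label{clt}
Under (Reg), there is $\kappa'>0$ such that $\xi_1+\dots+\xi_M$ can be coupled with $G\sim N(0,M\Sigma)$ so that $E|\xi_1+\dots+\xi_M-G|^2\ll M^{1-\kappa'}$.
\end{lemma}
\begin{proof}
Assume $q\le3$ and divide both vectors by $M^{1/2}$. Smoothing a $1$-Lipschitz function at width $w$ changes it by $O(w)$, and gives a Hessian that is $(q-2)$-H\"older with constant $O(w^{1-q})$. Lindeberg's replacement argument therefore bounds the Kantorovich distance by $C(w+w^{1-q}M^{1-q/2})$. Optimizing $w$ gives a coupling with polynomially small $L^1$ error. Both vectors are bounded in $L^q$, so interpolation finishes the proof.
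\end{proof}

\section{Classical Theorems}
Couplings with a common marginal are combined by the usual gluing lemma \cite[Lemma A1]{BP}. We also use the following facts.

\begin{theorem}\label{classical}
\begin{enumerate}
\item[(a)] \emph{(Decoupling \cite[Theorem 3.1.1]{dlPG})} Let $(\xi_l)$ be independent, and let $(\xi^1_l),\dots,(\xi^j_l)$ be independent copies of this sequence. For $p\ge1$ and arbitrary kernels $f_l$,
\[
\Big\|\sumd_lf_l(\xi_{l_1},\dots,\xi_{l_j})\Big\|_p\le C_j\Big\|\sumd_lf_l(\xi^1_{l_1},\dots,\xi^j_{l_j})\Big\|_p.
\]
\item[(b)] \emph{(von Bahr and Esseen \cite{vBE})} For independent centered $\eta_k$ and $1\le p\le2$, $\ E|\sum_k\eta_k|^p\le2\sum_kE|\eta_k|^p$.
\item[(c)] \emph{(Sakhanenko; see \cite{Shao})} Independent centered $\eta_k\in L^p$, $p>2$, can be coupled with independent centered Gaussian variables $G_k$ of the same variances so that $E\max_n|\sum_{k\le n}(\eta_k-G_k)|^p\le C_p\sum_kE|\eta_k|^p$.
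\item[(d)] \emph{(Feller \cite{Fel})} If the $\eta_k$ are i.i.d.\ and centered, $b_n$ is regularly varying with index in $(\frac12,1)$, and $\sum_nP(|\eta_1|>b_n)<\infty$, then $\sum_{k\le n}\eta_k=o(b_n)$ almost surely.
\item[(e)] \emph{(Strassen \cite{Str})} Let $\lambda>1$. Almost surely, along $n=\lambda^k$, the functions $u\mapsto(2n\log\log n)^{-1/2}W(nu)$ are relatively compact for uniform convergence on compact sets. Their cluster set is $\{\int_0^\cdot f:f\in\mathcal U\}$.
\item[(f)] \emph{(Hypercontractivity \cite[Section 3.2]{dlPG})} A homogeneous Gaussian chaos $G$ of degree $j$ with values in a Banach space satisfies $\|G\|_p\le C_j\,p^{j/2}\|G\|_2$ for $p\ge2$.
\end{enumerate}
\end{theorem}

\end{document}
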